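\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainlemma}[theorem]{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\la}{\lambda}
\newcommand{\CR}[1]{\mathrm{CR}(\lambda,\mu;#1)}
\newcommand{\term}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\sgn}{sgn}

\title{Kronecker coefficients and column-row polytopes:\\ a proof by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
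\maketitle

\begin{abstract}
Vallejo and S\'anchez Salazar expressed every Kronecker coefficient as a signed
count of the integer points of column-row polytopes.
We derive their formula directly from the Jacobi-Trudi identity, using only
inclusion-exclusion and the exchange of two adjacent rows or columns of a matrix.
The proof needs no Littlewood-Richardson rule, insertion algorithm,
Bender-Knuth involution or crystal operator.
Their dimension bound and their formula in terms of faces are also recovered.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\la$, $\mu$, $\nu$ be partitions of $n$, and let $\chi^\la$, $\chi^\mu$, $\chi^\nu$
be the corresponding irreducible complex characters of the symmetric group $S_n$.
Their \term{Kronecker coefficient} is the scalar product
\[
\mathrm g(\la,\mu,\nu)=\langle\chi^\la\otimes\chi^\mu,\chi^\nu\rangle .
\]
Robinson and Taulbee~\cite{rt} computed it by expanding $\chi^\nu$ in the permutation
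characters $\phi^\tau$.
E.~Vallejo and P.~D.~S\'anchez Salazar~\cite[Thms.~5.4 and~5.5]{vs} made this method
polyhedral.
They defined a polytope $\CR\tau$ of $3$-dimensional matrices and proved that
\begin{equation}\label{eq:count}
\langle\chi^\la\otimes\chi^\mu,\phi^\tau\rangle=\#\CR\tau ,
\end{equation}
where $\#$ counts integer points. This gives their main formula
\begin{equation}\label{eq:main}
\mathrm g(\la,\mu,\nu)=\sum_{\gamma\succcurlyeq\nu}K^{(-1)}_{\gamma\nu}\,\#\CR\gamma ,
\end{equation}
in which $\succcurlyeq$ is the dominance order and $\bigl(K^{(-1)}_{\gamma\nu}\bigr)$ is the
inverse Kostka matrix.

Our purpose is to prove \eqref{eq:count} and~\eqref{eq:main}, for the same polytopes and
all partitions, by one elementary cancellation.
The Jacobi-Trudi identity writes the left side of~\eqref{eq:count} as a signed count of
matrices.
Read a matrix one diagonal at a time.
The conditions defining $\CR\tau$ then say that the vectors of row sums and of column sums
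are weakly decreasing after every step.
We impose the conditions of each step by inclusion-exclusion.
Every correction term vanishes, because exchanging two rows or two columns in the unread part
of the matrix reverses its sign.

The proof in~\cite{vs} rests on the Littlewood-Richardson rule, the RSK correspondence and
its symmetry, Knuth equivalence, and a bijection of D.~Avella-Alaminos and
E.~Vallejo~\cite{av}.
Other recent descriptions of the left side of~\eqref{eq:count} use crystals
(N.~Harman and A.~N.~Wilson~\cite{hw}) or again the Littlewood-Richardson rule
(P.~L.~Guo, M.~Kang and R.~Xiong~\cite[Prop.~2.1]{gkx}, after Stembridge).

The work closest to ours is that of M.~van Leeuwen~\cite{vl1,vl2}.
He writes the scalar product of two skew Schur functions, which A.~Zelevinsky~\cite{ze} had
computed by counting pictures, as a doubly alternating sum over ordinary matrices, and he
reduces it by two successive cancellations.
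Up to conventions, this treats one level of a column-row polytope, and applying it level by
level is the shortest route to~\eqref{eq:count} that we know from earlier work.
On that route the first cancellation produces semistandard tableaux, and the second must
preserve semistandardness.
This is the delicate step in the short proofs of the Littlewood-Richardson rule.
It is carried out with Bender-Knuth involutions by V.~Gasharov~\cite{ga} and
J.~Stembridge~\cite{st}, and with crystal operators by J.~Remmel and M.~Shimozono~\cite{rs};
for matrices it becomes the commutation of two crystal structures~\cite{dk,vl2}.

Our proof has no such step.
Rows and columns are treated together, and the part of the matrix that we move is subject
to no column or row inequality, so there is none to preserve.
The signed count from which we start is standard (compare~\cite{cdw,pp}), and the exchange is
the familiar reflection of I.~Gessel and G.~Viennot~\cite{gv}; see also~\cite{gz}.
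What we believe to be new is the reading by diagonals combined with inclusion-exclusion,
which makes that reflection sufficient.
Being a cancellation, the argument does not produce the explicit bijection with pairs of
multitableaux through which \eqref{eq:count} is reached in~\cite{vs}.

Section~\ref{sec:kron} sets up the signed count, and Section~\ref{sec:diag} states the Main
Lemma.
Formulas \eqref{eq:count} and~\eqref{eq:main} are deduced in Section~\ref{sec:cr}, and the Main
Lemma is proved in Section~\ref{sec:proof}.
Sections~\ref{sec:dim} and~\ref{sec:red} are not needed for these formulas.
They prove the two other principal results of~\cite{vs}, using the constructions of that paper,
which are easy to check in terms of diagonals.

\section{Kronecker coefficients}\label{sec:kron}

We write $[m]=\{1,\dots,m\}$.
Throughout, $\la=(\la_1,\dots,\la_p)$, $\mu=(\mu_1,\dots,\mu_q)$ and $\nu=(\nu_1,\dots,\nu_r)$
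are partitions of $n$, and $\tau\in\mathbb Z^r$ has sum $n$.

For $\alpha\in\mathbb Z^p$ with sum $n$, let $\phi^\alpha$ be the character of $S_n$ acting on
the maps $[n]\to[p]$ whose fibers have sizes $\alpha_1,\dots,\alpha_p$.
It is zero if some $\alpha_i$ is negative, and it does not change when the coordinates are
permuted or zeros are deleted.
The Jacobi-Trudi identity \cite[I.3 and~I.7]{mac} states that
\begin{equation}\label{eq:jt}
\chi^\la=\sum_{\sigma\in S_p}\sgn(\sigma)\,\phi^{\la^\sigma},
\qquad\text{where }\ \la^\sigma_i-i=\la_{\sigma(i)}-\sigma(i).
\end{equation}
The numbers $\la_i-i$ decrease strictly, so the vectors $\la^\sigma$ are distinct.
Put $\varepsilon_\la(\la^\sigma)=\sgn(\sigma)$, and $\varepsilon_\la(\alpha)=0$ for every other
$\alpha\in\mathbb Z^p$.
Two properties follow by looking at the sequence $(\alpha_i-i)$.

\begin{itemize}
\item[(S1)] If $\alpha$ is weakly decreasing, then $\varepsilon_\la(\alpha)$ is $1$ for
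$\alpha=\la$ and $0$ otherwise.
\item[(S2)] If $\alpha_i=\alpha_{i-1}+1$, and $\zeta'$ is obtained from $\zeta\in\mathbb Z^p$ by
exchanging coordinates $i-1$ and $i$, then
$\varepsilon_\la(\alpha+\zeta')=-\varepsilon_\la(\alpha+\zeta)$.
\end{itemize}

Let $X=(x_{i,j,k})$ be a matrix of size $p\times q\times r$.
The \term{cell} $(i,j,k)$ lies in row $i$, column $j$ and level $k$.
The three \term{marginals} of $X$ are the vectors with coordinates
\[
\row_i(X)=\sum_{j,k}x_{i,j,k},\qquad
\col_j(X)=\sum_{i,k}x_{i,j,k},\qquad
\lev_k(X)=\sum_{i,j}x_{i,j,k}.
\]
Let $M$ be the finite set of nonnegative integer matrices with $\lev(X)=\tau$.
The \term{weight} of $X\in M$ is
\[
w(X)=\varepsilon_\la(\row(X))\,\varepsilon_\mu(\col(X)),
\]
and the weight of a subset of $M$ is the sum of the weights of its elements.

By Burnside's lemma, $\langle\phi^\alpha\otimes\phi^\beta,\phi^\tau\rangle$ is the number of
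$S_n$-orbits of triples of maps with fiber sizes $\alpha$, $\beta$, $\tau$.
Such a triple is a map $[n]\to[p]\times[q]\times[r]$, and its orbit is determined by the
sizes of its fibers.
So the orbits correspond to the matrices in $M$ with $\row(X)=\alpha$ and $\col(X)=\beta$.
Applying \eqref{eq:jt} to $\la$ and to $\mu$ gives
\begin{equation}\label{eq:signed}
\langle\chi^\la\otimes\chi^\mu,\phi^\tau\rangle=w(M).
\end{equation}

\section{Matrices and diagonals}\label{sec:diag}

A \term{diagonal} consists of the cells $(i,j,k)$ with given values of $k$ and $i+j$.
It meets each row and each column at most once.
List the diagonals as $D_1,\dots,D_N$ by increasing $k$ and, within a level, by
\emph{decreasing} $i+j$.
The \term{truncation} $X_{\le t}$ agrees with $X$ on $D_1\cup\dots\cup D_t$ and is zero
elsewhere. Thus $X_{\le0}=0$ and $X_{\le N}=X$.

\begin{definition}
A nonnegative real matrix $X$ is \term{dominant} if $\row(X)$ and $\col(X)$ are weakly
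decreasing. It is \term{admissible} if all its truncations are dominant.
\end{definition}

\begin{remark}\label{rem:miss}
If $D_t$ misses row $i$, the inequality $\row_{i-1}\ge\row_i$ for $X_{\le t}$ follows from the
same inequality for $X_{\le t-1}$, since only its left side can grow.
So it has to be imposed only when $D_t$ meets row $i$. The same holds for columns.
\end{remark}

Let $M_t$ be the set of $X\in M$ such that $X_{\le s}$ is dominant for all $s\le t$.
Then $M_0=M$, and $M_N$ is the set of admissible matrices in $M$.
The following lemma is proved in Section~\ref{sec:proof}, which can be read at this point.

\begin{mainlemma}\label{lem:main}
For every $t\in[N]$ one has $w(M_t)=w(M_{t-1})$.
\end{mainlemma}

\section{Column-row polytopes}\label{sec:cr}

Stack the levels of $X$, with level $r$ on top and level $1$ at the bottom, to form a matrix
$B=(b_{i,j})$ with $d=pr$ rows and $q$ columns.
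The \term{column conditions} on $X$ are
\begin{itemize}
\item[(C1)] $b_{i,j}=0$ whenever $i+j>d+1$;
\item[(C2)] $\sum_{h=i}^{d+1-j}b_{h,j}\ge\sum_{h=i-1}^{d-j}b_{h,j+1}$ whenever
$1\le j<\min\{d,q\}$ and $2\le i\le d+1-j$.
\end{itemize}
The \term{row conditions} on $X$ are the column conditions on the $q\times p\times r$ matrix
obtained by transposing every level.

\begin{definition}[{\cite[Def.~5.3]{vs}}]
The \term{column-row polytope} $\CR\tau$ consists of the nonnegative real matrices with
marginals $\la$, $\mu$, $\tau$ that satisfy the column conditions and the row conditions.
\end{definition}

\begin{proposition}\label{prop:adm}
A nonnegative real matrix satisfies the column and row conditions if and only if it is
admissible.
\end{proposition}

\begin{proof}
Transposing the levels preserves the order of the diagonals, so it is enough to treat columns.
Consider the inequalities
\begin{equation}\label{eq:tails}
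\sum_{h>i}b_{h,j}\ \ge\ \sum_{h\ge i}b_{h,j+1}\qquad(i\in[d],\ j\in[q-1]).
\end{equation}
If $b_{i,j+1}$ lies on $D_t$, the two sides are $\col_j(X_{\le t})$ and $\col_{j+1}(X_{\le t})$.
By Remark~\ref{rem:miss}, \eqref{eq:tails} says that every $\col(X_{\le t})$ is weakly
decreasing.

The inequalities \eqref{eq:tails} imply (C1), by induction on $j$: if (C1) holds in column $j$,
the left side vanishes for $i=\max\{1,d+1-j\}$, and this gives (C1) in column $j+1$.
When (C1) holds, the right side of~\eqref{eq:tails} is zero for $i+j>d$, and the cases
$i+j\le d$ are exactly (C2), with $i+1$ in place of $i$.
Hence \eqref{eq:tails} is equivalent to (C1) and (C2) together.
\end{proof}

\begin{theorem}\label{thm:count}
For all partitions $\la$, $\mu$ of $n$ and every integer vector $\tau$ with sum $n$,
\[
\langle\chi^\la\otimes\chi^\mu,\phi^\tau\rangle=\#\CR\tau .
\]
\end{theorem}

\begin{proof}
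By \eqref{eq:signed} and the Main Lemma, the left side equals $w(M_N)$.
A matrix in $M_N$ is dominant, so by (S1) its weight is $1$ if its marginals are
$\la$, $\mu$, $\tau$, and $0$ otherwise.
By Proposition~\ref{prop:adm}, those of weight $1$ are the integer points of $\CR\tau$.
\end{proof}

\begin{theorem}\label{thm:main}
For all partitions $\la$, $\mu$, $\nu$ of $n$,
\[
\mathrm g(\la,\mu,\nu)=\sum_{\sigma\in S_r}\sgn(\sigma)\,\#\CR{\nu^\sigma}
=\sum_{\gamma\succcurlyeq\nu}K^{(-1)}_{\gamma\nu}\,\#\CR\gamma .
\]
\end{theorem}

\begin{proof}
Expand $\chi^\nu$ by~\eqref{eq:jt}.
With equal characters collected, this expansion is
$\chi^\nu=\sum_{\gamma\succcurlyeq\nu}K^{(-1)}_{\gamma\nu}\phi^\gamma$, the inverse form of
Young's rule \cite[I.6]{mac}.
Apply Theorem~\ref{thm:count} to each term of either expression.
\end{proof}

\section{Dimension of the polytopes}\label{sec:dim}

In this section $r\ge2$ and $p\le q\le pr$. Put
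\[
\textstyle e=pqr-\binom p2-\binom q2-(p+q+r)+2 .
\]
Let $W$ be the space of real matrices that are constant on each diagonal of level~$1$ and
satisfy (C1), that is, $x_{i,j,k}=0$ for $i+j>kp+1$.
Let $\pi=(\row,\col,\lev)\colon W\to\mathbb R^{p+q+r}$.

\begin{theorem}[{cf.\ \cite[Thm.~7.1]{vs}}]\label{thm:dim}
The polytope $\CR\tau$ lies in a fiber of $\pi$, and $\dim\ker\pi\le e$.
In particular, $\dim\CR\tau\le e$.
\end{theorem}

\begin{proof}
Let $X\in\CR\tau$, and let $D_t$ be the diagonal $i+j=s+1$ of level $1$, with $s\le p$.
Suppose inductively that $X$ is constant on each earlier diagonal.
Each of these either carries zeros or meets all the rows and columns numbered $1,\dots,s$.
So the first $s$ row sums of $X_{\le t-1}$ are equal, and so are the first $s$ column sums.
As $X_{\le t}$ is dominant, the entries on $D_t$ decrease weakly in both directions, and are
therefore equal. Thus $X\in W$.

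Condition (C1) removes $\binom q2$ coordinates, and the $\binom{p+1}2$ remaining cells of
level~$1$ form $p$ diagonals. Hence $\dim W=pqr-\binom p2-\binom q2$.
The $p+q+r-2$ matrices with a single entry $1$, placed in a cell of the form $(i,1,r)$,
$(1,j,r)$ or $(1,1,k)$, belong to $W$.
Their images under $\pi$ are independent, since each one except that of $(1,1,r)$ has a
nonzero coordinate where all the others vanish. So $\dim\ker\pi\le e$.
\end{proof}

\section{Reduction to faces}\label{sec:red}

As in \cite[Sec.~9]{vs}, assume that $2\le r\le p\le q\le pr$.

\begin{notation}
Consider on $W$ the linear forms $x_m=x_{1,m,1}$, for $m\in[p]$, and
\begin{align*}
R_{i,j}&=x_i+\sum_{h>j}x_{i,h,2}-\sum_{h\ge j}x_{i+1,h,2}&&(i\in[p-1],\ j\in[q]),\\
C_{i,j}&=x_j+\sum_{h>i}x_{h,j,2}-\sum_{h\ge i}x_{h,j+1,2}&&(i,j\in[p],\ j<q).
\end{align*}
For $\ell\in[p]$ define, omitting forms whose indices are out of range,
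\begin{align*}
L^+_\ell&=\{x_{\ell-1},\,x_{\ell,\ell,2}\}\cup\{R_{\ell-1,j}: j>\ell\}\cup\{C_{i,\ell-1}: i>\ell\},\\
L^-_\ell&=\{x_\ell\}\cup\{R_{\ell,j}: j\ge\ell\}\cup\{C_{i,\ell}: i\ge\ell\}.
\end{align*}
Let $F^\pm_\ell(\tau)$ be the set of points of $\CR\tau$ at which some form in $L^\pm_\ell$
vanishes. Finally, put $\overline\tau=\tau+(1,-1,0,\dots,0)$.
\end{notation}

These sets are the unions of faces of \cite[Notation~9.5]{vs}.
There $x_\ell$ is left out of $L^-_\ell$ when $\ell<q$; this changes nothing, because
$0\le C_{p,\ell}\le x_\ell$ on the polytope.

\begin{theorem}[{cf.\ \cite[Thm.~9.7]{vs}}]
For $\sigma\in S_r$ let $\tau_\sigma$ be $\nu^\sigma$ with its last two coordinates moved to the
front. Then, for each $\ell\in[p]$,
\[
\mathrm g(\la,\mu,\nu)=\sum_{\sigma(r-1)<\sigma(r)}\sgn(\sigma)
\bigl[\#F^+_\ell(\tau_\sigma)-\#F^-_\ell(\overline{\tau_\sigma})\bigr],
\]
and all the sets in this sum are unions of faces of dimension at most $e-1$.
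\end{theorem}

\begin{proof}
By Proposition~\ref{prop:adm} and Remark~\ref{rem:miss}, a column-row polytope is cut out of
its fiber of $\pi$ by inequalities $f\ge0$.
Here $f$ is an entry, or a difference $\row_i(X_{\le t})-\row_{i+1}(X_{\le t})$ with $D_t$ meeting
row $i+1$, or a similar difference for columns.
The differences belonging to level $2$ are the $R_{i,j}$ and the $C_{i,j}$, together with column
differences with $j>p$.

Following~\cite{vs}, let $Z_\ell\in W$ have entries $-1$ on the diagonal $i+j=\ell+1$ of
level~$1$, entries $1$ on the diagonal $i+j=\ell$ of level $1$ and in the cell $(\ell,\ell,2)$,
and zeros elsewhere.
Each truncation of $Z_\ell$ has the same nonzero row sums and column sums.
In terms of unit vectors $u_i$, they are given by $-(u_1+\dots+u_\ell)$ at the first of these
diagonals, then by $-u_\ell$ until just before $(\ell,\ell,2)$ is read, and by $0$ at all other
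times.
Hence $f(Z_\ell)=\pm1$ for $f\in L^\pm_\ell$, and $f(Z_\ell)=0$ for the other defining forms.
Also $\pi(Z_\ell)=(0,0,\tau-\overline\tau)$.
So $X\mapsto X+Z_\ell$ is a bijection from the integer points of
$\CR{\overline\tau}\setminus F^-_\ell(\overline\tau)$ to those of
$\CR\tau\setminus F^+_\ell(\tau)$, and
\[
\#\CR\tau-\#\CR{\overline\tau}=\#F^+_\ell(\tau)-\#F^-_\ell(\overline\tau).
\]
If $\nu^\sigma=(\rho,a,b)$, exchanging $\sigma(r-1)$ and $\sigma(r)$ gives $(\rho,b-1,a+1)$, a
rearrangement of $\overline{\tau_\sigma}$.
By Theorem~\ref{thm:count}, rearranging $\tau$ does not change $\#\CR\tau$.
Pairing the terms of Theorem~\ref{thm:main} in this way proves the formula.

For the dimension, take $f\in L^\pm_\ell$ and any $m\in[p]$ with $m\ne\ell$.
The sets $L^\pm_\ell$ and $L^\pm_m$, with the same sign, are disjoint, so $f(Z_m)\ne f(Z_\ell)$.
Since $Z_\ell-Z_m\in\ker\pi$, the form $f$ is not constant on any nonempty fiber of $\pi$.
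By Theorem~\ref{thm:dim}, the face $f=0$ has dimension at most $e-1$.
\end{proof}

\section{Proof of the Main Lemma}\label{sec:proof}

\begin{proof}[Proof of Main Lemma~\ref{lem:main}]
Group the matrices of $M_{t-1}$ according to their truncation $X_{\le t-1}$, and let $U$ be one
group. It contains every matrix of $M$ with that truncation.
It is enough to prove that $w(U\cap M_t)=w(U)$.

The vectors $\alpha=\row(X_{\le t-1})$ and $\beta=\col(X_{\le t-1})$ are weakly decreasing.
By Remark~\ref{rem:miss}, a matrix $X\in U$ belongs to $M_t$ exactly when every cell
$(i,j,k)\in D_t$ satisfies
\begin{align}
x_{i,j,k}&\le x_{i-1,j+1,k}+(\alpha_{i-1}-\alpha_i)&&\text{if } i\ge2,\label{eq:r}\\
x_{i,j,k}&\le x_{i+1,j-1,k}+(\beta_{j-1}-\beta_j)&&\text{if } j\ge2,\label{eq:c}
\end{align}
where entries outside the matrix are $0$.
Call $(i,j,k)$ the \term{head} of these inequalities.
For a set $S$ of them, let $U_S$ consist of the matrices in $U$ that violate every member of $S$.
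By inclusion-exclusion,
\[
w(U\cap M_t)=\sum_S(-1)^{|S|}\,w(U_S).
\]
As $U_\varnothing=U$, it remains to show that $w(U_S)=0$ when $S$ and $U_S$ are nonempty.

Take one matrix in $U_S$. Among the heads of the members of $S$, fix a cell $c=(i,j,k)$ where
its entry is largest.
In a violated inequality the entry at the head exceeds the entry on the right, because the
terms in parentheses are nonnegative.
Therefore \emph{the variable $x_c$ is not on the right side of any member of $S$}.

Divide $U_S$ into classes according to the entries on $D_t\setminus\{c\}$, and consider one
class.
With those entries fixed, violating all of $S$ amounts to a single condition $x_c\ge m$, where
$m-1\ge0$ is the largest right side among the one or two members of $S$ with head $c$.
Let $Y$ have the fixed entries on $(D_1\cup\dots\cup D_t)\setminus\{c\}$, the entry $m$ at $c$,
and zeros elsewhere.
The class then consists of the matrices $Y+Z$, where $Z$ is an \emph{arbitrary} nonnegative
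integer matrix with $\lev(Z)=\tau-\lev(Y)$ and support in
\[
E=\{c\}\cup D_{t+1}\cup\dots\cup D_N .
\]

Suppose that $m$ comes from~\eqref{eq:r}. Then $\row_i(Y)=\row_{i-1}(Y)+1$.
Rows $i-1$ and $i$ of $E$ have the same shape: both are empty in the levels before $k$, both
occupy columns $1,\dots,j$ in level $k$, and both are full in the later levels.
So exchanging rows $i-1$ and $i$ of $Z$, in all levels, permutes the class.
The exchange preserves $\col(Y+Z)$, and by (S2) it reverses the sign of
$\varepsilon_\la(\row(Y+Z))$.
Hence the class has weight $0$.

If $m$ comes from~\eqref{eq:c}, then $\col_j(Y)=\col_{j-1}(Y)+1$, and columns $j-1$ and $j$ of
$E$ both occupy rows $1,\dots,i$ in level $k$.
Exchanging these columns of $Z$ gives the same conclusion.
Thus $w(U_S)=0$.
\end{proof}

\begin{example}
Let $p=3$, $q=4$ and $c=(2,3,k)$. In level $k$, the set $E$ consists of $c$ and the starred cells:
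\[
\begin{bmatrix}
\ast&\ast&\ast&\cdot\\
\ast&\ast&c&\cdot\\
\ast&\cdot&\cdot&\cdot
\end{bmatrix}.
\]
Rows $1$ and $2$ have the same shape, and so do columns $2$ and $3$.
Reading by diagonals is what makes both exchanges available at once.
\end{example}

\end{document}
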